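\documentclass[a4paper,10pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,cmll}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BLL}{\mathsf{BLL}}
\newcommand{\BLLP}{\mathsf{BLLP}}
\newcommand{\BLLPLM}{\mathsf{BLLP}_{\lambda\mu}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\wn}{{?}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\pr}[2]{\|#1\|_{#2}}
\newcommand{\tow}{\to_{\mathsf{w}}}
\newcommand{\toh}{\to_{\mathsf{h}}}
\newcommand{\pof}{\;\triangleright\;}
\newcommand{\rul}[3]{\dfrac{#1}{#2}\;#3}

\title{Polystep Soundness for the $\lambda\mu$-Calculus\\ without Cut Elimination}
\author{Claude}
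\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dal Lago and Pellitta's bounded type system for the $\lambda\mu$-calculus is shown to be polystep
sound by a single induction on type derivations: the number of head reduction steps of a typable term
is at most a polynomial read off its derivation. Neither cut elimination nor subject reduction is used.
The particular polynomial printed in the original paper is not a correct bound, as two counterexamples
show. Once its clause for boxes is repaired, it is proved to bound $\beta$- and $\theta$-steps, and to
bound all steps up to an arity factor which cannot be avoided.
\end{abstract}

\section{Introduction}
A type system can certify not only that a program terminates, but also how long it runs. For
higher-order languages, such certificates often come from Bounded Linear Logic~\cite{GSS92} ($\BLL$),
whose formulas record, by way of polynomials, how many times each argument is used. Control operators
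make this bookkeeping harder, because a program can then copy its own evaluation context.

Dal Lago and Pellitta~\cite{DP13} met this difficulty with $\BLLPLM$, a type system for de Groote's
version~\cite{dG94} of Parigot's $\lambda\mu$-calculus~\cite{Par92}. Their main result,
\emph{Polystep Soundness for Terms}, says that the length of any head reduction from a typable term is
bounded by a polynomial, the \emph{weight}, computed from the type derivation. In this paper we give a
short and direct proof of it, for the whole type system, open terms included. The rest of this section
explains what exactly is proved, and where the technique comes from.

\subsection{Bounded Linear Logic and Polystep Soundness}
The argument in~\cite{DP13} goes through a sequent calculus $\BLLP$, a bounded form of Laurent's
polarized linear logic~\cite{Lau03}. Four lemmas (subtyping, substitution, splitting and parametric
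splitting) make cut elimination possible, and a restricted form of the latter, taken modulo
commutations, is asserted to decrease a weight on proofs. Type derivations are then moved to a second
type system and translated into proofs. Finally, two substitution lemmas and a subject reduction theorem
relate head reduction to cut elimination. We use none of these results, and we never construct a type
derivation for a reduct.

One caveat is necessary: \emph{with the weight as printed in the long version of~\cite{DP13}, the
theorem is false}. There are two independent reasons. The content of a box is multiplied by the wrong
polynomial, which is presumably a misprint. More substantially, some $\mu$-steps are not counted at all.
Let $Q(\pi)$ be the original weight of a derivation $\pi$ with the misprint repaired, and let $a$ be the
largest arity of the type of a $\mu$-abstraction in $\pi$. We prove that a head reduction of $n$ steps,
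$n_\mu$ of which are $\mu$-steps, satisfies
\[
  n-n_\mu\le Q(\pi),\qquad\qquad n\le(1+a)\,Q(\pi).
\]
The number $a$ does not depend on resource variables, so the degree of the bound is unchanged, and the
factor $1+a$ is optimal up to a constant. Section~\ref{sec:sound} contains the entire soundness proof,
for sharper weights defined directly on type derivations. Section~\ref{sec:compare} only serves to
compare them with the original one.

\subsection{Realizability and Complexity Analysis}
The idea is to give every stack of arguments a \emph{price} at every type. The price of a term is the
part of its running time which the stack it is applied to does not pay for. A type labelled with $p$
allows $p$ uses, so its price is a sum of $p$ prices. Splitting a resource, which in $\BLLP$ is a
transformation on proofs, then amounts to splitting a finite sum.

This is a numerical form of realizability, and the method is not ours. Testing terms against stacks goes
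back to Parigot~\cite{Par97} and Krivine~\cite{Kri09}. Realizability proofs of soundness for $\BLL$ and
related intuitionistic systems are due to Hofmann and Scott~\cite{HS04} and to Dal Lago and
Hofmann~\cite{DH10,DH11}. The closest work is Brunel's quantitative classical
realizability~\cite{Bru15}, which combines the two traditions by attaching elements of a monoid to
realizers; it is applied there to multiplicative and soft affine logic. Weighing an argument by a bounded
sum is familiar from linear dependent types~\cite{DG11}. That arities are needed to count $\mu$-steps was
observed by Kesner and Vial~\cite{KV20}, who bound head reduction through subject reduction for
non-idempotent intersection and union types. What we add is the interpretation of the labelled types of
$\BLLPLM$, for which natural numbers suffice, and its direct application to head reduction. We know of no
earlier proof of the theorem along these lines.

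\section{A Bounded Type System for the $\lambda\mu$-Calculus}
This section recalls the definitions of~\cite{DP13}, in a lighter notation.

\subsection{Terms and Reduction}
Terms, taken up to renaming of bound variables, are given by
\[
  t,u::=x\mid\lambda x.t\mid tu\mid\mu\alpha.t\mid[\alpha]t.
\]
A \emph{stack} $S=u_1\cdots u_k$ is a sequence of terms, of length $|S|=k$. The empty stack is
$\varepsilon$, and $tS$ stands for $(\cdots(tu_1)\cdots)u_k$. We write $t\{x/u\}$ for the substitution
of $u$ for $x$, and $t\{\alpha/S\}$ for the result of recursively replacing each $[\alpha]v$ in $t$ by
$[\alpha](vS)$. The \emph{root steps} are
\[
  (\lambda x.t)u\to_\beta t\{x/u\},\qquad
  (\mu\alpha.t)u\to_\mu\mu\alpha.t\{\alpha/u\},\qquad
  \mu\alpha.[\alpha]u\to_\theta u,
\]
where $\alpha$ is not free in $u$. \emph{Weak reduction} $\tow$ is their closure under the contexts
$\Box\,v$ and $[\alpha]\Box$. \emph{Head reduction} $\toh$ is the closure of $\tow$ under
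$\lambda x.\Box$ and $\mu\alpha.\Box$. Because of $\theta$, it is not deterministic.

\subsection{Polynomials and Formulas}
\emph{Resource polynomials} $p,q,r,\ldots$ are finite sums of products of binomial coefficients
$\binom{y}{n}$, where $y$ is a resource variable and $n\in\mathbb{N}$. They are closed under sums,
products, composition and bounded sums $\sum_{y<q}p$~\cite{GSS92}. A \emph{valuation} assigns natural
numbers to resource variables, and $p\le q$ means that the inequality holds under every valuation. (The
order in~\cite{DP13} asks that $q-p$ be a resource polynomial. This implies $p\le q$, so we can only gain
derivations.)

\emph{Typing formulas} $N,M$ and \emph{labelled typing formulas} $\bN,\bM,\bL$ are given by
\[
  N::=X\mid\bot\mid\bN\multimap N,\qquad\qquad\bN::=[N]_y^p,
\]
where $X$ is an atom, possibly with polynomial arguments. A \emph{modal formula} has the form $\wn\bN$.
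The letters $A,B$ range over typing and modal formulas, and $\bA,\bB$ over their labellings $[A]_y^p$, in
which $y$ is bound in $A$. For $\bN=[N]_z^p$, our $\wn\bN$ and $\bN\multimap M$ are the formulas
$\wn_{z<p}N^\perp$ and $\wn_{z<p}N^\perp\parr M$ of~\cite{DP13}.

Subtyping compares $\bot$ only with itself and atoms only with atoms, and otherwise unfolds to
\begin{align*}
  [A]_y^p\sqsubseteq[B]_y^q&\iff A\sqsubseteq B\text{ and }q\le p,\\
  \wn\bN\sqsubseteq\wn\bN'&\iff\bN'\sqsubseteq\bN,\\
  \bN\multimap M\sqsubseteq\bN'\multimap M'&\iff\wn\bN\sqsubseteq\wn\bN'\text{ and }M\sqsubseteq M'.
\end{align*}
Labelled formulas can be added when they describe consecutive intervals of indices:
\begin{equation}\label{eq:sums}
  [A]_x^p\uplus[A\{x/y+p\}]_y^q=[A]_x^{p+q},\qquad
  \sum_{z<q}\big[A\{x/y+\textstyle\sum_{z'<z}r\{z/z'\}\}\big]_y^r=[A]_x^{\sum_{z<q}r},
\end{equation}
where $y,z$ are not free in $A$, and $y$ is not free in $p,q,r$. The \emph{arity} is defined by
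$\ar(X)=\ar(\bot)=0$, $\ar(\bN\multimap M)=1+\ar(M)$ and $\ar([N]_y^p)=\ar(N)$. It is unaffected by
subtyping, sums and substitution of polynomials.

\subsection{Judgments and Rules}
A \emph{context} $\Gamma$ assigns labelled modal formulas to some $\lambda$-variables and labelled typing
formulas to some $\mu$-variables; the two contexts of~\cite{DP13} are thus merged into one. Subtyping and
sums act on contexts pointwise, and a variable declared on only one side of $\uplus$ keeps its formula.

The rules are in Figure~\ref{fig:rules}.\footnote{In~\cite{DP13} the summation variable of \textsf{app}
is printed as $b$. It is the variable $y$ bound by the label of the function type, as required by the
translation of that rule into a box.} There, $v$ is a variable of either kind. In $\mu$\textsf{-name} the
declaration $\alpha:\bM$ may be absent, in which case $\bN\uplus\bM$ means $\bN$. Both the additive
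system $\BLLPLM$ and its multiplicative variant consist of instances of these rules, so we cover the two
at once.

\begin{figure}[t]
\fbox{\begin{minipage}{.97\textwidth}
\begin{gather*}
\rul{1\le p\qquad\bM\sqsubseteq\bN\{y/0\}}{\Gamma,x:[\wn\bN]_y^p\vdash x:\bM}{\textsf{var}}
\qquad\quad
\rul{\Gamma,x:[\wn\bN]_y^p\vdash t:[M]_y^q\qquad p,q\le r}
    {\Gamma\vdash\lambda x.t:[\bN\multimap M]_y^r}{\textsf{abs}}\\[8pt]
\rul{\Theta\vdash t:[\bN\multimap M]_y^q\qquad\Xi\vdash u:\bN\qquad q\le h,k\qquad
     \Gamma\sqsubseteq\Theta\uplus\Upsilon\qquad\Upsilon\sqsubseteq\sum_{y<h}\Xi}
    {\Gamma\vdash tu:[M]_y^k}{\textsf{app}}\\[8pt]
\rul{\Gamma,\alpha:\bM\vdash t:\bN\qquad\bL\sqsubseteq\bN\uplus\bM}
    {\Gamma,\alpha:\bL\vdash[\alpha]t:[\bot]_z^q}{\mu\textsf{-name}}
\qquad\quad
\rul{\Gamma,\alpha:\bN\vdash t:[\bot]_z^q}{\Gamma\vdash\mu\alpha.t:\bN}{\mu\textsf{-abs}}\\[8pt]
\rul{\Gamma\vdash t:\bN}{\Gamma,v:\bA\vdash t:\bN}{\wn w}
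\qquad\quad
\rul{\Gamma,v_1:\bA_1,v_2:\bA_2\vdash t:\bN\qquad\bA\sqsubseteq\bA_1\uplus\bA_2}
    {\Gamma,v:\bA\vdash t\{v_1/v\}\{v_2/v\}:\bN}{\wn c}
\end{gather*}
\end{minipage}}
\caption{Typing Rules}\label{fig:rules}
\end{figure}

\section{Soundness}\label{sec:sound}
Fix $\kappa\in\{0,1\}$. A $\beta$- or $\theta$-step \emph{costs} $1$, and a $\mu$-step costs $\kappa$.
This way, one argument yields both of our bounds.

\subsection{Weights}
Let $\pi$ be a derivation. We give every judgment in $\pi$ a \emph{depth} $d$, to be thought of as the
number of arguments its term may receive, and every $\mu$-variable $\alpha$ in it a depth $d(\alpha)$. In
the conclusion of $\pi$ all depths are $0$. Going upwards, $\mu$-variables keep their depth (in $\wn c$,
both $v_1$ and $v_2$ get that of $v$), and the other depths are given by the middle column below.
\emph{Weights} are then computed downwards, by the last column, where $w'$ and $w''$ are the weights of
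the premises.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|l|l|}\hline
Rule, with conclusion of depth $d$ & Depth of the premises & Weight of the conclusion\\ \hline\hline
\textsf{var} & & $0$\\
\textsf{abs} & $\max(d-1,0)$ & $w'+\min(d,1)$\\
\textsf{app} & $d+1$ and $\ar(\bN)$ & $w'+\sum_{y<q}w''$\\
$\mu$\textsf{-name} & $d(\alpha)$ & $w'$\\
$\mu$\textsf{-abs} & $0$, with $d(\alpha)=d$ & $w'+1+\kappa d$\\
$\wn w$, $\wn c$ & $d$ & $w'$\\ \hline
\end{tabular}
\end{center}
The weight $w_\kappa(\pi)$ of $\pi$ is that of its conclusion, and is a resource polynomial. Reading the
table from the conclusion upwards, one sees that
\begin{equation}\label{eq:depth}
  \text{the depth of a judgment, or of a $\mu$-variable, is at most the arity of its type.}
\end{equation}

\subsection{Running Times}
It is convenient to bound a relation slightly larger than $\toh$. Let $\leadsto$ be the least relation
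such that $tS\leadsto uS$ for every root step from $t$ to $u$, and such that $t\leadsto u$ implies
\[
  \lambda x.t\leadsto\lambda x.u,\qquad\mu\alpha.t\leadsto\mu\alpha.u,\qquad
  ([\alpha]t)S\leadsto([\alpha]u)S.
\]
By induction on $t\tow u$ we get $tS\leadsto uS$ for all $S$, so $\leadsto$ contains $\toh$. The
\emph{running time} $\ell(t)\in\mathbb{N}\cup\{\infty\}$ is the supremum of the costs of the finite
$\leadsto$-sequences from $t$. The next lemma, which does not involve types, is all we need to know about
reduction.

\begin{lemma}[Running Times]\label{lem:time}
For all terms $t,u$ and stacks $S$:
\begin{enumerate}
\item $\ell(xS)=0$, $\ \ell(\lambda x.t)=\ell(t)$ and $\ell(([\alpha]t)S)=\ell(t)$;
\item $\ell((\lambda x.t)uS)=1+\ell(t\{x/u\}S)$;
\item $\ell((\mu\alpha.t)S)\le1+\kappa|S|+\ell(t\{\alpha/S\})$, if $\alpha$ is not free in $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
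There is no step from $xS$, the steps from $\lambda x.t$ and $([\alpha]t)S$ are those of $t$, and the
only step from $(\lambda x.t)uS$ is the $\beta$-step. This gives 1 and 2. For 3, we bound the cost of a
sequence from $(\mu\alpha.t)S$ by induction on its length, for all $t$ and $S$. If it is not empty, its
first step is of one of three kinds.
\begin{itemize}
\item A $\theta$-step to $vS$, where $t=[\alpha]v$ and $\alpha$ is not free in $v$. Then
  $t\{\alpha/S\}=[\alpha](vS)$, and by~1 the total cost is at most $1+\ell(vS)=1+\ell(t\{\alpha/S\})$.
\item A $\mu$-step to $(\mu\alpha.t\{\alpha/u\})S'$, where $S=u\cdot S'$. Since
  $t\{\alpha/u\}\{\alpha/S'\}=t\{\alpha/S\}$, the induction hypothesis bounds the total cost by
  $\kappa+1+\kappa|S'|+\ell(t\{\alpha/S\})$.
\item A step $t\leadsto t'$ of cost $c$ under the binder, where $S=\varepsilon$. By induction hypothesis
  the total cost is at most $c+1+\ell(t')\le1+\ell(t)$.\qedhere
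\end{itemize}
\end{proof}

\subsection{Prices}
A valuation turns polynomials into numbers and formulas into closed formulas. We always work under a
valuation, which we leave implicit. For an expression $A$ in the scope of a binder for $y$, we write
$A(i)$ for its instance where $y$ is set to $i$.

Stacks have a \emph{price} in $\mathbb{N}\cup\{\infty\}$ at each typing formula, and terms have one at
each modal formula. Prices are defined by induction on the size of formulas, polynomials being ignored.
Here $o$ is a stack or a term, as appropriate:
\begin{align*}
  \pr{S}{N}&=0\quad\text{if $S=\varepsilon$, or $N$ is $\bot$ or an atom};\\
  \pr{u\cdot S}{\bN\multimap M}&=\pr{u}{\wn\bN}+\pr{S}{M};\\
  \pr{o}{[A]_y^p}&=\textstyle\sum_{i<p}\pr{o}{A(i)};\\
  \pr{u}{\wn\bN}&=\text{the least $c$ such that $\ell(uS)\le c+\pr{S}{\bN}$ whenever $|S|\le\ar(\bN)$}.
\end{align*}
The empty stack has price $0$ at every formula, and so does a variable, since $\ell(xS)=0$.

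\begin{lemma}[Prices]\label{lem:price}
If $A\sqsubseteq B$ then $\pr{o}{A}\ge\pr{o}{B}$, and likewise for labelled formulas. Moreover, whenever
the sums are defined,
\[
  \pr{o}{\bA\uplus\bB}=\pr{o}{\bA}+\pr{o}{\bB},\qquad\qquad
  \pr{o}{\sum_{z<q}\bA}=\textstyle\sum_{j<q}\pr{o}{\bA(j)}.
\]
\end{lemma}
\begin{proof}
The first claim is by induction on formulas, for all valuations. Atoms and $\bot$ are trivial, and arrows
are immediate. If $[A]_y^p\sqsubseteq[B]_y^q$, the first price has at least as many summands as the
second, and they are at least as large. If $\wn\bN\sqsubseteq\wn\bN'$, then $\pr{S}{\bN}\le\pr{S}{\bN'}$
for all $S$, so every $c$ which works for $\wn\bN$ works for $\wn\bN'$. As for the equations, by
\eqref{eq:sums} they just cut the sum of the numbers $\pr{o}{A(i)}$ into consecutive blocks, of lengths
$p,q$ in the first case and $r(0),\ldots,r(q-1)$ in the second.
\end{proof}

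\subsection{Adequacy and Polystep Soundness}
A \emph{substitution} $\sigma$ assigns a term $\sigma(x)$ to each $\lambda$-variable and a stack
$\sigma(\alpha)$ to each $\mu$-variable. It may also rename $\mu$-variables, say $\alpha$ to $\alpha'$,
which will matter only for contraction. It acts on terms simultaneously and without capture, with
$x\sigma=\sigma(x)$ and $([\alpha]t)\sigma=[\alpha']((t\sigma)\,\sigma(\alpha))$. Its price at a context
is
\[
  \pr{\sigma}{\Gamma}=\textstyle\sum_{(v:\bA)\in\Gamma}\pr{\sigma(v)}{\bA}.
\]

\begin{lemma}[Adequacy]\label{lem:adequacy}
Let $\Gamma\vdash t:\bN$ be a judgment of $\pi$, of depth $d$ and weight $w$. Suppose that $|S|\le d$,
and that $|\sigma(\alpha)|\le d(\alpha)$ for each $\alpha$ declared in $\Gamma$. Then, under every
valuation,
\[
  \ell((t\sigma)S)\le w+\pr{\sigma}{\Gamma}+\pr{S}{\bN}.
\]
\end{lemma}
\begin{proof}
By induction on the derivation of the judgment, with the notation of Figure~\ref{fig:rules}. Bound
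variables are taken fresh for $\sigma$ and $S$. In each case, the length conditions needed by the
induction hypothesis are exactly those provided by the table of depths.
\begin{itemize}
\item Rule \textsf{var}. By \eqref{eq:depth}, $|S|\le\ar(\bM)=\ar(\bN(0))$. The definition of the price
  of a term, the condition $1\le p$ and Lemma~\ref{lem:price} give
  \[
    \ell(\sigma(x)S)\le\pr{\sigma(x)}{\wn\bN(0)}+\pr{S}{\bN(0)}
    \le\pr{\sigma(x)}{[\wn\bN]_y^p}+\pr{S}{\bM}.
  \]
\item Rule \textsf{abs}. If $S=\varepsilon$, the running time is $\ell(t\sigma[x\mapsto x])$. This is at
  most $w'+\pr{\sigma}{\Gamma}$ by induction hypothesis, since $x$ and $\varepsilon$ have price $0$. If
  $S=u\cdot S'$, then $d\ge1$ and $w=w'+1$. By Lemma~\ref{lem:time}, the induction hypothesis and
  $p,q\le r$, the running time is
  \begin{align*}
    1+\ell((t\sigma[x\mapsto u])S')
    &\le1+w'+\pr{\sigma}{\Gamma}+\textstyle\sum_{i<p}\pr{u}{\wn\bN(i)}+\sum_{i<q}\pr{S'}{M(i)}\\
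    &\le w+\pr{\sigma}{\Gamma}+\pr{u\cdot S'}{[\bN\multimap M]_y^r}.
  \end{align*}
\item Rule \textsf{app}. The second premise has depth $\ar(\bN)$. Its induction hypothesis, with $y$ set
  to $i$, therefore says that
  \[
    \pr{u\sigma}{\wn\bN(i)}\le w''(i)+\pr{\sigma}{\Xi(i)}.
  \]
  Now apply the induction hypothesis for the first premise to the stack $u\sigma\cdot S$, and use
  $q\le h,k$:
  \begin{align*}
    \ell((t\sigma)(u\sigma)S)
    &\le w'+\pr{\sigma}{\Theta}+\textstyle\sum_{i<q}\big(\pr{u\sigma}{\wn\bN(i)}+\pr{S}{M(i)}\big)\\
    &\le\big(w'+\textstyle\sum_{i<q}w''(i)\big)
      +\big(\pr{\sigma}{\Theta}+\sum_{i<h}\pr{\sigma}{\Xi(i)}\big)+\pr{S}{[M]_y^k}.
  \end{align*}
  The first bracket is $w$, and the second is at most $\pr{\sigma}{\Gamma}$ by Lemma~\ref{lem:price}.
\item Rule $\mu$\textsf{-name}. By Lemma~\ref{lem:time}, the induction hypothesis for the stack
  $\sigma(\alpha)$, and Lemma~\ref{lem:price}, the running time is
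  \[
    \ell((t\sigma)\,\sigma(\alpha))
    \le w'+\pr{\sigma}{\Gamma}+\pr{\sigma(\alpha)}{\bM}+\pr{\sigma(\alpha)}{\bN}
    \le w+\pr{\sigma}{\Gamma,\alpha:\bL}.
  \]
\item Rule $\mu$\textsf{-abs}. By Lemma~\ref{lem:time} and the induction hypothesis for the empty stack,
  the running time is at most
  \[
    1+\kappa|S|+\ell(t\sigma[\alpha\mapsto S])\le1+\kappa d+w'+\pr{\sigma}{\Gamma}+\pr{S}{\bN}.
  \]
\item Rules $\wn w$ and $\wn c$. Weakening only adds a nonnegative price. For contraction, let $\sigma'$
  act on $v_1$ and $v_2$ as $\sigma$ acts on $v$, and agree with $\sigma$ elsewhere. Then
  $(t\{v_1/v\}\{v_2/v\})\sigma=t\sigma'$, and
  $\pr{\sigma(v)}{\bA_1}+\pr{\sigma(v)}{\bA_2}\le\pr{\sigma(v)}{\bA}$ by Lemma~\ref{lem:price}. The
  induction hypothesis for $\sigma'$ gives the claim.\qedhere
\end{itemize}
\end{proof}

The main result is the simplest instance of Adequacy.

\begin{theorem}[Polystep Soundness for Terms]\label{thm:main}
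Let $\pi$ be a derivation of $\Gamma\vdash t:\bN$, and let $t\toh^nu$ by a sequence containing $n_\mu$
$\mu$-steps. Then, under every valuation, $n\le w_1(\pi)$ and $n-n_\mu\le w_0(\pi)$.
\end{theorem}
\begin{proof}
Take $S=\varepsilon$ and the identity substitution, $\sigma(x)=x$ and $\sigma(\alpha)=\varepsilon$. All
prices are $0$, so Lemma~\ref{lem:adequacy} gives $\ell(t)\le w_\kappa(\pi)$. The sequence has cost $n$
if $\kappa=1$, and $n-n_\mu$ if $\kappa=0$.
\end{proof}

\section{Weights of Terms and Weights of Proofs}\label{sec:compare}
We now relate Theorem~\ref{thm:main} to the bound stated in~\cite{DP13}. That bound is the weight of a
$\BLLP$ proof $\pi^\diamond$ obtained from a multiplicative derivation $\pi$, as follows.

Rule \textsf{var} becomes an axiom followed by a dereliction, \textsf{abs} a $\parr$ rule, and
$\mu$\textsf{-name} a $\bot$ rule. Rule $\mu$\textsf{-abs} becomes a cut between the type $\bot$ of the
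body and the constant $1$, and structural rules are kept. In \textsf{app}, the proof for the argument is
put in a box labelled $h$, with one auxiliary door for each variable of $\Xi$. The box is tensored with
an axiom, and the result is cut against the type of the function.

Call \emph{node} any axiom, dereliction, $\parr$, $\bot$, weakening, contraction or auxiliary door of
$\pi^\diamond$. Each node introduces a negative formula. Traced downwards, this formula ends up either
within a cut formula or in the conclusion. The formula, and the node, are \emph{active} in the first case
and \emph{passive} in the second. The \emph{printed weight} counts active nodes, the content of a box
being multiplied by the label $p$ of the argument's type $\bN=[N]_z^p$.\footnote{The table of pre-weights
in~\cite[\S3.1]{DP13} omits the polynomials for weakening and contraction, and the set of variables for
the main conclusion of a box. We complete it as the surrounding text indicates. The counterexamples do
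not depend on this: they use no structural rule, and we count passive nodes too.}

\subsection{Two Counterexamples}
We omit unused label variables, and let $\bX=[X]^1$ and $I=\lambda x.x$.

\paragraph{Boxes.} Let $s_0=z$ and $s_{j+1}=Is_j$. With all labels equal to $1$ we derive
$z:[\wn\bX]^1\vdash s_m:\bX$, and then $[\alpha]s_m$ has type $[\bot]^0$. Since $I$ also has type
$[[\bot]^0\multimap\bot]^1$, the term $I([\alpha]s_m)$ is typable. It performs $m+1$ head $\beta$-steps.
But the content of the outer box is multiplied by $0$, so the printed weight is at most $6$: three nodes
for $I$, two doors and one axiom.

The number of copies of a box is $h$, not $p$. We therefore let $Q(\pi)$ be defined like the printed
weight, except that a box whose content weighs $Q'$ contributes $\sum_{y<h}Q'$, besides its doors.

\paragraph{$\mu$-steps.} Let $t_0=f$ and $t_{j+1}=\mu\alpha.[\alpha]t_j$. Let $N_0=X$ and
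$N_{j+1}=\bX\multimap N_j$. With all labels equal to $1$ we derive
\[
  f:[\wn[N_m]^1]^1,\ z_1:[\wn\bX]^1,\ldots,z_m:[\wn\bX]^1\ \vdash\ t_mz_1\cdots z_m:\bX.
\]
Here $p=h=1$ in every box, so $Q$ is the printed weight. There are two nodes for $f$, one for each of the
$m$ names, and four for each of the $m$ applications, whence $Q\le5m+2$. On the other hand, for
$S=z_1\cdots z_m$,
\[
  t_{j+1}S\ \toh^m\ \mu\alpha.[\alpha](t_jS)\ \toh\ t_jS,
\]
by $m$ $\mu$-steps and one $\theta$-step. So $t_mS$ performs $m(m+1)$ head steps, more than $Q$ as soon
as $m\ge5$. Our weight $w_1$ is exactly $m(m+1)$ on this derivation.

The argument of~\cite{DP13} needs every head step to lower the weight. However, if $\alpha$ is not free
in $t$, then $(\mu\alpha.[\alpha]t)u$ and its $\mu$-reduct are translated to proofs which differ only in
the order of their rules. That such steps are invisible in polarized proof nets is known from Laurent's
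$\sigma$-equivalence~\cite{Lau03}; see also~\cite{KBV20}.

\subsection{Recovering the Original Bound}
These two defects are the only ones.

\begin{proposition}\label{prop:compare}
For every multiplicative derivation $\pi$, we have $w_0(\pi)\le Q(\pi)$.
\end{proposition}
\begin{proof}
The weight $w_0$ counts the $\mu$\textsf{-abs} rules and the \textsf{abs} rules of positive depth, with
one bounded sum $\sum_{y<q}$ for each enclosing argument. Since $q\le h$, it suffices to map these rules
injectively to active nodes lying in the same boxes.

First, if the type of a term or of a $\mu$-variable is passive, then its depth is $0$. This holds in the
conclusion of $\pi$, and is preserved going upwards. Indeed, the types of the terms in the premises of
\textsf{app} and $\mu$\textsf{-abs} are active, and any other such type in a premise is traced to one of
at least the same depth in the conclusion of the rule. So an \textsf{abs} rule of positive depth can be
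mapped to its own $\parr$ node.

For a $\mu$\textsf{-abs} rule, follow its cut formula $\bot$ upwards to the first node introducing it.
This node is active and is not a $\parr$. It lies in the same boxes as the rule, because the path could
enter a box only through a door, which is itself a node. Different cuts give different nodes, since the
downward path from a node ends in at most one cut.
\end{proof}

\begin{corollary}
Let $\pi$ be a multiplicative derivation for $t$, and let $a$ be the largest arity of the type of a
$\mu$-abstraction in $\pi$, or $0$ if there is none. If $t\toh^nu$ with $n_\mu$ $\mu$-steps, then
$n-n_\mu\le Q(\pi)$ and $n\le(1+a)\,Q(\pi)$.
\end{corollary}
\begin{proof}
By \eqref{eq:depth}, $w_1(\pi)\le(1+a)\,w_0(\pi)$. Apply Theorem~\ref{thm:main} and
Proposition~\ref{prop:compare}.
\end{proof}

In the second counterexample $a=m$ and $n/Q\ge m(m+1)/(5m+2)\ge a/5$, so the factor must grow linearly
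with $a$.

\section{Abstract Machines}
The same induction bounds the runs of de Groote's machine $\K$~\cite{dG98}, the other cost model
considered in~\cite{DP13}. A \emph{closure} $C=(t,E)$ pairs a term with an \emph{environment}, that is, a
partial map from $\lambda$-variables to closures and from $\mu$-variables to stacks. Stacks are now
sequences of closures, and the transitions are
\begin{align*}
  ((x,E),S)&\hookrightarrow(E(x),S), &
  ((\lambda x.t,E),C\cdot S)&\hookrightarrow((t,E[x\mapsto C]),S),\\
  ((tu,E),S)&\hookrightarrow((t,E),(u,E)\cdot S), &
  ((\mu\alpha.t,E),S)&\hookrightarrow((t,E[\alpha\mapsto S]),\varepsilon),\\
  (([\alpha]t,E),\varepsilon)&\hookrightarrow((t,E),E(\alpha)).
\end{align*}
For a derivation $\pi$ in the additive system, which has no $\wn w$ or $\wn c$, let $w_\K(\pi)$ be $1$
for \textsf{var}, $1+w'+\sum_{y<q}w''$ for \textsf{app}, and $1+w'$ for the other three rules.

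\begin{theorem}[Polystep Soundness for $\K$]
If $\pi$ is an additive derivation for $t$, then the machine makes at most $w_\K(\pi)$ transitions from
$((t,\emptyset),\varepsilon)$.
\end{theorem}
\begin{proof}
Let $\ell(C,S)$ be the length of the run from $(C,S)$. Define prices as before, with closures for terms,
$\ell(C,S)$ for $\ell(uS)$, and no restriction on the length of stacks. Lemma~\ref{lem:price} keeps its
proof. Let $\pr{E}{\Gamma}$ be the sum over the variables of $\Gamma$ on which $E$ is defined. We show,
by induction on a derivation $\pi$ of $\Gamma\vdash t:\bN$, that for all $E$ and $S$
\[
  \ell((t,E),S)\le w_\K(\pi)+\pr{E}{\Gamma}+\pr{S}{\bN}.
\]
This is trivial if no transition applies. Otherwise, the summand $1$ of the last rule pays for the first
transition. The rest of the run is bounded as in the corresponding case of Lemma~\ref{lem:adequacy}, with
$E$ for $\sigma$ and $(u,E)$ for $u\sigma$, and without the summands $1$ and $\kappa|S|$ coming from
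Lemma~\ref{lem:time}. Finally, take $E=\emptyset$ and $S=\varepsilon$.
\end{proof}

\section{Conclusions}
Polystep soundness for $\BLLPLM$ rests on two facts: the running time of a term is controlled by its head
constructor, and prices are monotone and additive. One induction puts them together, and treats a captured
stack exactly like an argument. The resulting bound holds for a reduction which may also proceed under
names and binders in any order, and is at most the repaired original weight on $\beta$- and
$\theta$-steps. On all steps it exceeds that weight by at most the necessary arity factor.

We have not addressed subject reduction, nor cut elimination for arbitrary $\BLLP$ proofs, since the
bound for terms needs neither. Polynomials were used only as functions closed under bounded sums, which
suggests trying the same argument on linear dependent types~\cite{DG11} with control operators.

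\begin{thebibliography}{99}
\small
\bibitem{Bru15} A.~Brunel. Quantitative classical realizability.
  \emph{Information and Computation} 241, 2015. arXiv:1201.4307.
\bibitem{DG11} U.~Dal Lago and M.~Gaboardi. Linear dependent types and relative completeness.
  In \emph{LICS}, 2011.
\bibitem{DH10} U.~Dal Lago and M.~Hofmann. Bounded linear logic, revisited.
  \emph{Logical Methods in Computer Science} 6(4:7), 2010.
\bibitem{DH11} U.~Dal Lago and M.~Hofmann. Realizability models and implicit complexity.
  \emph{Theoretical Computer Science} 412(20), 2011.
\bibitem{DP13} U.~Dal Lago and G.~Pellitta. Complexity analysis in presence of control operators and
  higher-order functions. In \emph{LPAR-19}, 2013. Our references are to the long version,
  arXiv:1310.1763.
\bibitem{GSS92} J.-Y.~Girard, A.~Scedrov and P.~Scott. Bounded linear logic: a modular approach to
  polynomial-time computability. \emph{Theoretical Computer Science} 97(1), 1992.
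\bibitem{dG94} P.~de Groote. On the relation between the $\lambda\mu$-calculus and the syntactic theory
  of sequential control. In \emph{LPAR}, 1994.
\bibitem{dG98} P.~de Groote. An environment machine for the $\lambda\mu$-calculus.
  \emph{Mathematical Structures in Computer Science} 8(6), 1998.
\bibitem{HS04} M.~Hofmann and P.~Scott. Realizability models for BLL-like languages.
  \emph{Theoretical Computer Science} 318, 2004.
\bibitem{KBV20} D.~Kesner, E.~Bonelli and A.~Viso. Strong bisimulation for control operators.
  In \emph{CSL}, 2020. arXiv:1906.09370.
\bibitem{KV20} D.~Kesner and P.~Vial. Non-idempotent types for classical calculi in natural deduction
  style. \emph{Logical Methods in Computer Science} 16(1:3), 2020.
\bibitem{Kri09} J.-L.~Krivine. Realizability in classical logic.
  \emph{Panoramas et Synth\`eses} 27, 2009.
\bibitem{Lau03} O.~Laurent. Polarized proof-nets and $\lambda\mu$-calculus.
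  \emph{Theoretical Computer Science} 290(1), 2003.
\bibitem{Par92} M.~Parigot. $\lambda\mu$-calculus: an algorithmic interpretation of classical natural
  deduction. In \emph{LPAR}, 1992.
\bibitem{Par97} M.~Parigot. Proofs of strong normalisation for second order classical natural deduction.
  \emph{Journal of Symbolic Logic} 62(4), 1997.
\end{thebibliography}
\end{document}
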